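# On the semisimplicity of the Lie algebra attached to a Kähler manifold

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

Introduction
1. Polarized Lefschetz modules
2. A geometric example: flag varieties

**Abstract.** Looijenga and Lunts proved that the copies of $\mathfrak{sl}(2)$ defined by a nonempty set of Kähler classes generate a semisimple Lie algebra. We give a shorter proof, valid for every polarized Lefschetz module. A nonzero radical would produce a totally isotropic submodule, and a vector of lowest degree in that submodule would violate the Hodge–Riemann relations. As an independent supplement, we determine the Lie algebra of a flag variety without any classification theorem.

## Introduction

Let $X$ be a compact Kähler manifold of dimension $n$. By the hard Lefschetz theorem, multiplication by a Kähler class belongs to an $\mathfrak{sl}(2)$-triple acting on the cohomology of $X$, whose middle element acts on $H^k(X)$ as $k-n$. The main theorem of [Looijenga–Lunts] says that any nonempty collection of these triples generates a semisimple Lie algebra. Its general form is their Proposition (1.6), which concerns an abstract polarized module and also allows classes that are not of type $(1,1)$. Our purpose is to prove it more simply.

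The original proof establishes complete reducibility. It takes an arbitrary submodule stable under the Weil operator and forms its primitive decomposition. It then checks that the summands are mutually perpendicular and that each is nondegenerate, so that the submodule has an invariant complement. Finally it passes to complete reducibility under the Lie algebra alone and applies a criterion for reductivity. This is the simplest proof that we have found in the literature. [Patimo], §1.1, follows it in the Hodge–Tate case, and the survey [Bottini] quotes the result. A familiar alternative is to show that the Lie algebra is closed under adjoints for the Hodge metric. That requires expressing the star operator through the $\mathfrak{sl}(2)$-action, and it uses the signs in the Hodge–Riemann relations, about which the general statement assumes nothing.

We shall need no decomposition of submodules, no complement, no metric and no criterion for reductivity. We keep the preliminary observations of Looijenga and Lunts: the Lie algebra is perfect, preserves the intersection form, and is normalized by the Weil operator. We then apply its radical to the module repeatedly and stop just before reaching zero. The Hodge–Riemann relations are used once, on a single vector. The only structure theory involved is Lie's theorem, on which the criterion for reductivity itself depends.

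Passing to the last nonzero power of a nilpotent ideal is an old device; it is how one sees that an algebra with a positive involution is semisimple. That a nilpotent ideal of skew operators determines an invariant isotropic subspace is an elementary instance of a principle of Morozov and of [Borel–Tits]. What we add is the remark that the lowest degree part of this subspace is primitive, so that positivity on primitive vectors already finishes the proof.

Section 1 contains the entire proof of the main theorem. Section 2 is a supplement. It treats Theorem (5.8) of [Looijenga–Lunts], according to which the Néron–Severi Lie algebra of a flag variety is a full orthogonal or symplectic Lie algebra. Their proof goes through filtered Lefschetz modules and an appendix based on Dynkin's work on maximal subalgebras, and the extension to Schubert varieties in [Patimo] also relies on Dynkin. We replace this by a direct calculation with reflections. We do not discuss their results on tori, hyperkähler manifolds, or Jordan and Frobenius modules.

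## 1. Polarized Lefschetz modules

**(1.1)** Let $M=\bigoplus_k M_k$ be a finite dimensional graded vector space over a field $K$ of characteristic zero, and let $h$ act on $M_k$ as $k$. An operator $e$ of degree $2$ is a *Lefschetz operator* if $e^k:M_{-k}\to M_k$ is bijective for all $k\ge0$. Equivalently (Jacobson–Morozov), there is an operator $f_e$ of degree $-2$ with $[e,f_e]=h$, and this operator is then unique. For a nonempty set $S$ of Lefschetz operators, let $\mathfrak g(S)\subset\mathfrak{gl}(M)$ be the Lie algebra generated by the $\mathfrak{sl}(2)$-triples $(e,h,f_e)$ with $e\in S$.

We use two textbook facts about finite dimensional representations ([Fulton–Harris], Lectures 9 and 11).

(a) *Lie's theorem.* Over an algebraically closed field of characteristic zero, a solvable ideal of a Lie algebra acts by scalars in every irreducible representation of that Lie algebra.

(b) If a nonzero vector $v$ in a representation of $\mathfrak{sl}(2)$ satisfies $fv=0$ and $hv=-kv$, then $k\ge0$ and $e^{k+1}v=0$.

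Let $\phi$ be a nondegenerate bilinear form on $M$ such that $\phi(M_k,M_l)=0$ for $k+l\neq0$. We call an operator $x$ *skew* if $\phi(xm,m')+\phi(m,xm')=0$ for all $m,m'$. For example, $h$ is skew.

**(1.2) Theorem.** *Let $S$ be a set of skew Lefschetz operators and $J$ a graded automorphism of $M$ with $JSJ^{-1}=S$. Suppose that some $e\in S$ satisfies*

$$\phi(e^kv,Jv)\ne0\quad\text{whenever } k\ge0,\quad 0\ne v\in M_{-k},\quad e^{k+1}v=0.\tag{$*$}$$

*Then $\mathfrak g=\mathfrak g(S)$ is semisimple and consists of skew operators.*

*Proof.* Conjugation by $J$ and minus the $\phi$-transpose are automorphisms of $\mathfrak{gl}(M)$ that fix $h$. The first permutes $S$ and the second fixes $S$ pointwise. Since the third member of a triple is unique, $\mathfrak g$ is normalized by $J$ and consists of skew operators. Also $\mathfrak g=[\mathfrak g,\mathfrak g]$, because each generator is a commutator.

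Let $\mathfrak r$ be the radical of $\mathfrak g$. By (a), it acts by scalars on each composition factor of the $\mathfrak g$-module $M\otimes\bar K$. These scalars vanish, since commutators have trace zero. So the chain $M\supset\mathfrak rM\supset\mathfrak r^2M\supset\cdots$ reaches $0$.

Suppose that $\mathfrak r\ne0$, and let $N$ be the last nonzero term of the chain. It is stable under $\mathfrak g$ and $J$, as both normalize $\mathfrak r$. We have $N\subset\mathfrak rM$ and $\mathfrak rN=0$, and hence

$$\phi(N,N)\subset\phi(\mathfrak rM,N)=\phi(M,\mathfrak rN)=0.$$

Being stable under $h$, the space $N$ is graded. Choose a nonzero $v\in N$ of lowest degree, say $-k$. Then $f_ev=0$, so that $k\geq 0$ and $e^{k+1}v=0$ by (b). But $e^kv$ and $Jv$ both lie in $N$, so $\phi(e^kv,Jv)=0$. This contradicts $(*)$. $\square$

**(1.3)** It remains to compare hypotheses with those of Looijenga and Lunts. They take $K=\mathbb R$ and give $M$ a Hodge structure of total weight $d$. This means that $M_k\otimes\mathbb C=\bigoplus_{p+q=k+d}M^{p,q}$, with $M^{q,p}$ conjugate to $M^{p,q}$. The Weil operator $J$ is the real operator that acts on $M^{p,q}$ as $i^{q-p}$. The form $\phi$ is nondegenerate and $(-1)^d$-symmetric, and it pairs $M^{p,q}$ only with $M^{d-p,d-q}$; in particular it is as in (1.1). A real skew operator $e$ of bidegree $(1,1)$ is a *polarization* if, for every $k\ge0$, the Hermitian form $\phi(e^km,J\overline{m'})$ is definite, of either sign, on the kernel of $e^{k+1}$ in $M_{-k}\otimes\mathbb C$.

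**(1.4) Corollary** ([Looijenga–Lunts], (1.6)). *Let $\mathfrak a$ be a real Hodge structure of weight two that acts on $M$ by commuting skew operators $e_b$ $(b\in\mathfrak a)$ of degree $2$, in such a way that $\mathfrak a\otimes M\to M$ is a morphism of Hodge structures. Suppose that $e_a$ is a polarization for some $a$ of type $(1,1)$. Then $e_a$ is a Lefschetz operator. The real Lie algebra $\mathfrak g(\mathfrak a,M)$ generated by the triples of all the Lefschetz operators $e_b$ is semisimple and consists of skew operators.*

*Proof.* Definiteness, applied to real vectors, gives $(*)$ for $e_a$. By $(*)$, no nonzero $v\in M_{-k}$ is killed by $e_a^k$. Since $\phi$ makes $M_k$ dual to $M_{-k}$, it follows that $e_a$ is a Lefschetz operator. As the action is a morphism of Hodge structures, we have $Je_bJ^{-1}=e_{Jb}$. So (1.2) applies to the set of Lefschetz operators of the form $e_b$. $\square$

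**(1.5) Corollary.** *Let $X$ be a compact Kähler manifold. The triples of any nonempty set of Kähler classes generate a semisimple Lie algebra. So do the triples of all Lefschetz classes in $H^2(X;\mathbb R)$, or in $H^{1,1}(X;\mathbb R)$, or, if $X$ is projective, in $\operatorname{NS}(X)\otimes\mathbb R$.*

*Proof.* Put $n=\dim X$ and $M_k=H^{n+k}(X;\mathbb R)$, and define

$$\phi(u,u')=(-1)^{\lfloor k/2\rfloor}\int_X u\cup u'\qquad(u\in M_k).$$

This form is nondegenerate, and multiplication by any class of degree two is skew. Each of the sets in question is stable under the Weil operator and contains a Kähler class. That class satisfies $(*)$ by the Hodge–Riemann relations. $\square$

**(1.6)** The choice of coefficients is immaterial. The Lefschetz operators form a Zariski open set, and $f_e$ is a regular function on it, being the unique solution of a linear system. So if the action of $\mathfrak a$ on $M$ is defined over a subfield, the Zariski density of the points over that subfield shows that $\mathfrak g(\mathfrak a,M)$ commutes with extension of scalars. Semisimplicity is unaffected by such an extension. Thus (1.4) and (1.5) also hold over $\mathbb C$, and over $\mathbb Q$ whenever the data are rational.

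Theorem (1.2) asks less than (1.4) does. The operators need not commute or fill out a linear space, $J$ need not come from a Hodge structure, and $K$ need not be ordered.

## 2. A geometric example: flag varieties

**(2.1)** Let $X$ be the variety of Borel subgroups of a simple complex algebraic group, with Weyl group $W$. Put $n=\dim X$, $A^i=H^{2i}(X;\mathbb C)$, $A=\bigoplus_i A^i$ and $V=A^1=\operatorname{NS}(X)\otimes\mathbb C$. We use the following classical facts ([Borel], [BGG]).

(i) The space $V$ is the irreducible reflection representation of $W$, and $A$ is the quotient of $\operatorname{Sym}V$ by the ideal generated by the invariants of positive degree. Hence $W$ has no nonzero invariants in $A^i$ for $i>0$. By Poincaré duality, it acts irreducibly on $A^{n-1}$ and on $A^n$.

(ii) Let $\alpha\in V$ be a simple root and $s$ its reflection. The algebra of invariants $A^s$ is the cohomology of a projective manifold $Y$ over which $X$ is a $\mathbb P^1$-bundle, and $A$ is free over $A^s$ with basis $1,\alpha$.

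Write $e_b$ for multiplication by $b\in A$, and let $\mathfrak g$ be generated by the triples of the Lefschetz elements of $V$. It lies in the Lie algebra $\mathfrak{aut}(A)$ of operators that are skew for the $(-1)^n$-symmetric form $\phi$ of (1.5). By the uniqueness in (1.1), $W$ normalizes $\mathfrak g$.

**(2.2) Theorem** ([Looijenga–Lunts], (5.8)). *We have $\mathfrak g=\mathfrak{aut}(A)$.*

The proof rests on two lemmas. The first makes explicit the copy of $\mathfrak{sl}(2)$ that [Looijenga–Lunts], (5.6), attaches to a $\mathbb P^1$-bundle. The operator $F$ in its proof is half the Demazure operator. That the latter induces a relative lowering operator on an associated graded space is Theorem E of [Ait Mohamed–El-Baz]. We use neither result.

**(2.3) Lemma.** *Every reflection $s\in W$, regarded as an operator on $A$, belongs to $\mathfrak g$.*

*Proof.* After conjugating by $W$, we may assume that $s$ is the reflection of a simple root $\alpha$. For $p,q\in A^s$ and $t\neq0$, put

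$$E(p+\alpha q)=\alpha p,\qquad F(p+\alpha q)=q,\qquad d_t(p+\alpha q)=p+t\alpha q.$$

Then $e_\alpha=E+\alpha^2F$ and $[F,e_\alpha]=s$. So it suffices to show that $F\in\mathfrak g$.

Choose an ample class $\lambda$ on $Y$, with lowering operator $f'$ on $A^s$. If we view $A$ as $A^s\otimes(\mathbb C1\oplus\mathbb C\alpha)$, then $(e_\lambda+E,\,h,\,f'+F)$ is the tensor product of two $\mathfrak{sl}(2)$-actions. Hence $e(t)=e_\lambda+E+t^2\alpha^2F$ is a Lefschetz operator for small $t$, and its lowering operator $f(t)$ tends to $f'+F$ as $t\to0$.

We have $d_te(t)d_t^{-1}=e_{\lambda+t\alpha}$, and so $t\,d_tf(t)d_t^{-1}\in\mathfrak g$. Write operators in block form with respect to $A^s\oplus\alpha A^s$. The map $x\mapsto t\,d_txd_t^{-1}$ leaves the block $\alpha A^s\to A^s$ unchanged and multiplies the other three by $t$ or $t^2$. Letting $t\to0$, we obtain $F\in\mathfrak g$. $\square$

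**(2.4) Lemma.** *If $m$ is the odd one of the numbers $n-1$ and $n$, then $e_b\in\mathfrak g$ for all $b\in A^m$.*

*Proof.* Let $2l>0$ be the highest degree occurring in $\mathfrak g$. An element of $\mathfrak g_{2l}$ commutes with multiplication by $V$, and is therefore multiplication by its value at $1$. So $\mathfrak g_{2l}=\{e_b:b\in B\}$ for a nonzero $W$-stable subspace $B\subset A^l$. As these operators are skew, $l$ is odd. By (2.1)(i), it is enough to prove that $l\ge n-1$.

Let $\alpha$ be a root and $b\in B$. By (2.3), $[s_\alpha,e_b]$ lies in $\mathfrak g_{2l}$, so it is multiplication by $s_\alpha b-b$. On the other hand, direct evaluation shows that it sends $\alpha$ to $-\alpha(s_\alpha b-b)$. Hence

$$\alpha\cdot s_\alpha b=\alpha\cdot b.\tag{$**$}$$

Now let $\beta$ be a root not perpendicular to $\alpha$, so that $s_\alpha\beta=\beta-r\alpha$ with $r\ne0$. Put $c=b-s_\beta b\in B$. Then $\beta c=0$ by $(**)$. Applying $(**)$ to $\alpha$ and $c$, we find

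$$0=\alpha\cdot s_\alpha(\beta c)=(\beta-r\alpha)\alpha c=-r\alpha^2c.$$

So $\alpha^2\cdot wb=\alpha^2b$ for all $b\in B$ and all $w$ in the group $W'$ generated by these reflections $s_\beta$.

We have $W'=W$. Indeed, the remaining reflections fix $\alpha$ and so normalize $W'$, which is therefore normal. Moreover, every $W$-orbit of roots spans $V$ and thus contains a root not perpendicular to $\alpha$. Since $W$ fixes no nonzero vector of $V$, it also follows that the roots $\beta$ span $V$.

Averaging over $W$ now gives $\alpha^2B=0$ for every root $\alpha$. Expanding $(\beta-r\alpha)^2B=0$, we get $\alpha\beta B=0$. Hence $\alpha VB=0$ for all $\alpha$, that is, $A^2B=0$. As $V$ generates $A$, Poincaré duality forces $l\ge n-1$. $\square$

*Proof of (2.2).* Put $\epsilon=(-1)^n$. For $u,u'\in A$, define an operator $u*u'$ by

$$(u*u')(z)=\phi(u',z)\,u-\epsilon\,\phi(u,z)\,u'.$$

These operators span $\mathfrak{aut}(A)$, by its usual identification with $\wedge^2A$ or $\operatorname{Sym}^2A$. They satisfy $u'*u=-\epsilon\,u*u'$, and for $\xi\in\mathfrak{aut}(A)$ we have

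$$[\xi,u*u']=(\xi u)*u'+u*(\xi u').$$

Choose $\omega\in A^n$ with $\phi(\omega,1)=1$. Since $V\omega=0$, the subspace $U=\{u\in A:\omega*u\in\mathfrak g\}$ is an ideal of $A$. For one of the triples generating $\mathfrak g$, put $\sigma=\exp(e)\exp(-f_e)\exp(e)$. This is an isometry that normalizes $\mathfrak g$ and exchanges $A^i$ with $A^{n-i}$.

*Suppose $n$ is odd.* By (2.4), $\mathfrak g$ contains $\omega*\omega=2e_\omega$. Conjugating by $\sigma$, we see that it contains $1*1$. The bracket of these two elements is $4\,\omega*1$, and so $U=A$.

*Suppose $n$ is even.* Then $\dim V\ge2$. For $b\in A^{n-1}$ we have $e_b=b*\omega$, because a skew operator of this degree is determined by its value at $1$. By (2.4) and conjugation by $\sigma$, we get $y*1\in\mathfrak g$ for all $y\in V$. So for $x,y\in V$, the Lie algebra $\mathfrak g$ contains

$$[e_x,y*1]-[e_y,x*1]=2\,y*x.$$

Given $x\ne0$, choose $y$ independent of $x$, and then $b\in A^{n-1}$ with $by=\omega$ and $bx=0$. We find $\omega*x=[e_b,y*x]\in\mathfrak g$. Thus $U$ contains $V$, and hence every $A^i$ with $i>0$.

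Put $A'=A^1\oplus\dots\oplus A^{n-1}$. In both cases $\mathfrak g$ contains $\omega*\omega$ and $\omega*A'$, and therefore also their conjugates $1*1$ and $1*A'$. For $u,u'\in A'$ it consequently contains

$$[\omega*u,\,1*u']=-\epsilon\,u*u'+\phi(u,u')\,1*\omega.$$

If $n$ is odd, we already know that $1*\omega\in\mathfrak g$. If $n$ is even, this follows by taking for $u=u'$ a nonisotropic vector in $A^{n/2}$. The same formula then gives $A'*A'\subset\mathfrak g$. So $\mathfrak g$ contains all the operators $u*u'$. $\square$
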